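\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Aut}{Aut}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title{On the Cox rings of Fano threefolds blown up at points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth Fano threefold of Picard number one and degree $d=(-K_X)^3$, and let $X_k$ be its blow-up at $k$ very general points. We decide, for every $X$ and every $k$, whether $X_k$ is a Mori dream space. We show that: (1) if $8k<d$, then $X_k$ is weak Fano, hence a Mori dream space; (2) if $X$ has index one, and either $k=1$ and $d\leq 8$, or $k=2$ and $d=12,14$, then $X_k$ is a Mori dream space which is not of Fano type; (3) in all other cases the Cox ring of $X_k$ is not finitely generated.
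\end{abstract}

\maketitle

\section{Introduction}

How many general points of a Fano variety can be blown up before the Cox ring ceases to be finitely generated? The question has its roots in Nagata's counterexample to Hilbert's fourteenth problem. On a del Pezzo surface finite generation persists exactly as long as the anticanonical degree stays positive. For projective spaces the answer is due to Mukai \cite{Mk} and to Castravet and Tevelev \cite{CT}, and for $\p^3$ it is seven. We refer to \cite{Ca} for a survey.

Let $X$ be a smooth complex Fano threefold of Picard number one and of \emph{degree} $d=(-K_X)^3$. There are seventeen families of such threefolds. When $X$ has index one we write $d=2g-2$ and call $g$ the \emph{genus}. We denote by $X_k$ the blow-up of $X$ at $k$ very general points, so that $(-K_{X_k})^3=d-8k$.

In \cite{MR} Massarenti and Rischter classify the weak Fano blow-ups of prime Fano varieties covered by lines. Their result shows that $X_k$ is a Mori dream space if $8k<d$ and $X$ is the quadric or a del Pezzo threefold with $d\geq 24$. In \cite{It} Ito proves that a general Fano complete intersection blown up at one general point is a Mori dream space. These are sufficient conditions. To our knowledge the exact number of points was known neither for the quadric nor for any threefold of index one.

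Here we solve the problem for every member of the seventeen families. The answer (see Theorem \ref{thm:main}) is that \emph{$X_k$ is a Mori dream space if and only if either $8k<d$, or $X$ has index one and}
\begin{equation}\label{eq:six}
(g,k)\in\{(2,1),\ (3,1),\ (4,1),\ (5,1),\ (7,2),\ (8,2)\}.
\end{equation}
The tools we need are recalled in \S\ref{sec:prel}. In \S\ref{sec:tan} we describe the anticanonical systems of the threefolds $X_k$ by iterating the projection from a general tangent space, which lowers the genus by four. In \S\ref{sec:neg} we prove that outside the six genera in \eqref{eq:six} the condition $8k<d$ is necessary and sufficient (see Theorem \ref{thm:neg}). In index one the last projection produces a birational symmetry which is incompatible with finite generation. In \S\ref{sec:pos} we prove that the six cases \eqref{eq:six} are Mori dream spaces (see Theorem \ref{thm:pos}). For genus $7$ and $8$ this is done by bounding the movable cone on a K3 surface that comes from a tangent hyperplane section. In \S\ref{sec:last} we show that none of the six allows a further point.

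For the tangential projection of a possibly singular Fano threefold we follow Ciliberto \cite[\S5]{Ci}, who draws on Fano. Letting birational maps act on the effective cone of a very general blow-up is the idea behind Coble's Cremona action (see \cite{DO,Mk}). The arguments of \S\ref{sec:last} rest on Mumford's induced differentials \cite{Mu}.

\section{Preliminaries}\label{sec:prel}

We work over $\mathbb C$. A \emph{pseudo-automorphism} is a birational self-map which is an isomorphism in codimension one. If $W$ is smooth and projective and $K_W$ is numerically trivial on the fibres of a morphism $W\to B$, then every birational self-map of $W$ over $B$ is a pseudo-automorphism (see \cite[Cor. 3.54]{KM}).

\subsection{Mori dream spaces}
Let $W$ be a normal $\mathbb Q$-factorial projective variety with finitely generated Picard group. It is a \emph{Mori dream space} if its movable cone is the union of the nef cones of finitely many small $\mathbb Q$-factorial modifications, each of these cones being spanned by finitely many semiample classes. This is equivalent to finite generation of the Cox ring. In this case the effective cone $\Eff(W)$ is spanned by finitely many effective divisors, the minimal model programme can be run for any divisor, and all small $\mathbb Q$-factorial modifications are Mori dream spaces (see \cite{HK}).

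Smooth varieties of Fano type, in particular weak Fano ones, are Mori dream spaces \cite[Cor. 1.3.2]{BCHM}. So are $\mathbb Q$-factorial images of Mori dream spaces \cite{Ok}. Hence, if $X_k$ is not a Mori dream space, neither is $X_{k+1}$.

We will use two criteria. The first is a special case of the main theorem of \cite{It}.

\begin{proposition}[Ito]\label{prop:ito}
Let $W$ be a smooth rationally connected projective threefold of Picard number two. Let $D_1,D_2,D_3,D_1',D_2'$ be non-zero effective divisors with $D_1\cap D_2\cap D_3=D_1'\cap D_2'=\emptyset$. If the cone spanned by the $D_i$ meets the cone spanned by the $D_i'$ only at $0$, then $W$ is a Mori dream space.
\end{proposition}

\begin{proposition}\label{prop:crit}
Let $W$ be a smooth rationally connected projective threefold and let $S\in|-K_W|$ be smooth and irreducible. Suppose that the movable cone lies in the cone spanned by effective divisors $G_1,\dots,G_r$, none of which contains $S$. Then $W$ is a Mori dream space.
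\end{proposition}

\begin{proof}
Fix a rational $\epsilon>0$ such that $(W,S+\epsilon\sum G_i)$ is purely log terminal. Consider the simplex of boundaries $\Delta=S+\sum t_iG_i$ with $t_i\geq0$ and $\sum t_i=\epsilon$. For these, $K_W+\Delta\sim\sum t_iG_i$ is effective.

By the geography of threefold log models (\cite[Thm. 6.20]{Sh}, \cite[Thm. 3.4]{SC}), the simplex is a finite union of rational polytopes $\mathcal P_j$ of maximal dimension with the following property. There is a birational contraction $W\dashrightarrow W_j$ to a $\mathbb Q$-factorial projective threefold which is a log minimal model for all $\Delta$ in the interior of $\mathcal P_j$, and a weak log canonical model for all $\Delta\in\mathcal P_j$. Let $\Sigma_j\subset N^1(W)$ be the cone spanned by $K_W+\mathcal P_j$.

The cones $\Sigma_j$ whose interior meets the interior of the movable cone cover the latter, and we keep only those. For them $W\dashrightarrow W_j$ is small, because a contracted divisor would lie in the stable base locus of a movable class. So $\Sigma_j$ lies in the nef cone of $W_j$, and it is spanned by finitely many semiample classes by log abundance \cite{KMM}. If the interior of $\Sigma_i$ meets the ample cone of $W_j$, then $W_i=W_j$. Thus the nef cone of each $W_j$ is a union of cones $\Sigma_i$, and the definition is satisfied.
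\end{proof}

\subsection{Very general points}
A point of a variety is \emph{very general} if it lies on no proper subvariety defined over a countable algebraically closed field $\mathbb K$ of definition of the data at hand. Two very general points $(p_1,\dots,p_k)$ of $X^k$ are conjugate under $\Aut(\mathbb C/\mathbb K)$. So the effective and movable cones of $X_k$, and the property of being a Mori dream space, do not depend on the choice of the points. In particular we may enlarge $\mathbb K$ at will, and we may exchange the roles of the $p_i$.

We write $H$ for the ample generator of $\Pic(X)$ and for its pull-backs, and $E_i\subset X_k$ for the exceptional divisor over $p_i$. We use the notation
$$
(n;m_1,\dots,m_k)=nH-\sum m_iE_i,\qquad \langle x,y\rangle=-K_{X_k}\cdot x\cdot y .
$$
For this form the basis $H,E_1,\dots,E_k$ is orthogonal and $\langle E_i,E_i\rangle=-2$. In index one $\langle H,H\rangle=2g-2$ and $-K_{X_k}=(1;2,\dots,2)$.

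\begin{lemma}\label{lem:group}
Let $\mathcal G$ be the group of automorphisms of $\Pic(X_k)$ preserving $K_{X_k}$ and $\Eff(X_k)$. It contains the permutations of the $E_i$. It also contains $\sigma^*$ for every pseudo-automorphism $\sigma$ of $X_k$ or of $X_{k-1}$, where in the second case we set $\sigma^*E_k=E_k$. If $X_k$ is a Mori dream space, then $\mathcal G$ is finite.
\end{lemma}

\begin{proof}
A pseudo-automorphism $\sigma$ of $X_{k-1}$ lifts to an isomorphism in codimension one between the blow-ups of $X_{k-1}$ at $p_k$ and at $\sigma(p_k)$, and both points are very general. So $\sigma^*\in\mathcal G$. The other inclusions are clear. If $X_k$ is a Mori dream space, $\mathcal G$ acts faithfully on the finite set of primitive generators of extremal rays of $\Eff(X_k)$.
\end{proof}

The next lemma is Mumford's argument, applied to an open variety.

\begin{lemma}\label{lem:mum}
Let $U$ be a smooth quasi-projective variety of dimension $n\geq1$ with a regular $n$-form $\omega\neq0$. Let $\Delta\subsetneq U$ be closed and let $p\in U$ be very general. Then there is no morphism $\nu\colon\Gamma\to U$ from a smooth complete curve with a rational function $u$ such that
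$$
\nu_*\operatorname{div}(u)=mp+z,
$$
where $m\neq0$ and $z$ is supported on $\Delta$.
\end{lemma}

\begin{proof}
Otherwise these data spread out over a smooth variety $B$ with an \'etale morphism $\pi\colon B\to U$ giving the point $p$. The fibres of $u$ define a morphism from $B\times\p^1$ to a symmetric power of $U$. By \cite[\S1]{Mu}, $\omega$ induces a regular $n$-form on $B\times\p^1$, and the construction is functorial and additive in the family of cycles. This form is pulled back from $B$, so its restrictions to $B\times\{0\}$ and $B\times\{\infty\}$ agree. On the other hand they differ by $m\pi^*\omega\neq0$, since points moving in $\Delta$ contribute zero.
\end{proof}

Recall also that the rational curves through a very general point of a smooth projective threefold are free, so they have anticanonical degree at least $2$. In a bounded family, those of degree $2$ are finite in number and avoid any given closed subset of codimension two (see \cite[II.3]{Ko}).

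\subsection{Fano threefolds}
We refer to \cite{IP} for the classification. If the index of $X$ is larger than one, then $X$ is $\p^3$, the quadric, or a del Pezzo threefold $V_e$ with $d=8e$ and $1\leq e\leq5$. In index one we have $2\leq g\leq12$ and $g\neq11$. For $g=2$, $X$ is a double cover of $\p^3$ branched along a sextic. For $g=3$, it is a quartic or a double cover of a smooth quadric branched along a quartic section. For $g=4,5$ it is a complete intersection of type $(2,3)$, $(2,2,2)$ respectively. For $g\geq5$ it is an intersection of quadrics in $\p^{g+1}$.

\begin{theorem}[{\cite[Thm. 1.1.2]{KPS}}]\label{thm:aut}
If $X$ has index one, then $\Aut(X)$ is finite unless $g=12$. If $g=12$, either $\Aut(X)\cong\mathrm{PGL}_2$ or $\dim\Aut(X)\leq1$.
\end{theorem}

The following links are due to Takeuchi \cite{Ta} (see also \cite[\S4.5]{IP} and \cite[\S5]{KP}).

\begin{theorem}\label{thm:tak}
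Let $X$ have index one and genus $7,8,9$ or $12$. Then the anticanonical morphism of $X_1$ is small, and the flop of $X_1$ is:
\begin{itemize}
\item[(i)] for $g=7$, the blow-up of $V_5\subset\p^6$ along a smooth curve $\Gamma$ of genus $7$, the hyperplane class being $M=3H-7E_1$;
\item[(ii)] for $g=8$, the blow-up of a smooth cubic $V_3\subset\p^4$ along a smooth rational quartic $\Gamma$, the hyperplane class being $M=2H-5E_1$;
\item[(iii)] for $g=9$, the blow-up of a point on a smooth Fano threefold, with exceptional divisor of class $H-3E_1$;
\item[(iv)] for $g=12$, the blow-up of $\p^3$ along a smooth rational sextic $\Gamma$, the hyperplane class being $M=H-3E_1$.
\end{itemize}
\end{theorem}

Finally we need the structure of singular anticanonical models (see \cite[\S2]{PCS} and \cite[Prop. 2.3]{Ci}).

\begin{proposition}\label{prop:models}
Let $Z$ be a Gorenstein Fano threefold with canonical singularities, with $|-K_Z|$ base point free and $(-K_Z)^3=2h-2\geq4$. Then $|-K_Z|$ either maps $Z$ two-to-one onto a threefold of minimal degree in $\p^{h+1}$, or embeds it. In the second case $Z$ is a quartic if $h=3$ and a complete intersection of type $(2,3)$ if $h=4$. If $h\geq5$ it is an intersection of quadrics, unless it is swept out by surfaces of degree $3$ (the trigonal case) or $5$ (the plane quintic case).
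\end{proposition}

\section{Iterated tangential projections}\label{sec:tan}

In this section $X$ has index one and genus $g\geq4$. We fix $j\geq 0$ such that $h=g-4j\geq2$, and we set
$$
Y=X_j,\qquad W=X_{j+1},\qquad p=p_{j+1},\qquad E=E_{j+1}.
$$
Thus $(-K_Y)^3=2h-2$. We denote by $\phi\colon Y\dashrightarrow Z$ the map given by $|-K_Y|$ onto its image.

\begin{proposition}\label{prop:tan}
In this setting:
\begin{itemize}
\item[(i)] $|-K_Y|$ is base point free of dimension $h+1$, so $Y$ is weak Fano;
\item[(ii)] if $h\geq3$, then $Z\subset\p^{h+1}$ is the anticanonical model of $Y$, and it is a quartic if $h=3$, a complete intersection of type $(2,3)$ if $h=4$, and an intersection of quadrics if $h\geq5$;
\item[(iii)] if $h=5$, then $|-K_W|$ is a base point free net, its general member is a smooth K3 surface, and the general fibre of $W\to\p^2$ is an elliptic curve.
\end{itemize}
\end{proposition}

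\begin{proof}
Assertions (i) and (ii) hold for $j=0$. Suppose that they hold for $j$ and that $h\geq5$. As in the proof of \cite[Thm. 5.1]{Ci}, we project $Z$ from its embedded tangent space $T$ at $p$. No line of $Z$ passes through $p$, since it would give a rational curve of anticanonical degree $1$ on $Y$. The quadrics containing $Z$ cut on $T$ cones with vertex $p$. Hence the scheme $Z\cap T$ is defined in $T$ by quadratic forms in three variables with no common non-trivial zero. It follows that the hyperplanes containing $T$ cut out a base point free system $|-K_Y-2E|=|-K_W|$ of dimension $h-3$.

If $h\geq6$, this is (i) for $j+1$. If $h=5$, the general member of the net is the minimal resolution of a member of $|-K_Y|$ with one node, so it is a K3 surface. On it the net cuts a complete base point free pencil of square zero, which is an elliptic pencil. This gives (iii).

It remains to deduce (ii) from (i) when $j\geq1$. The pair $(g,j)$ is then one of
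$$
(7,1),\ (8,1),\ (9,1),\ (10,1),\ (12,1),\ (12,2).
$$
Since $\langle -K_Y,D\rangle$ is even for every divisor $D$, all surfaces on the anticanonical model have even degree. By Proposition \ref{prop:models} we only have to prove:

\begin{claim}
The threefold $Z$ is not of minimal degree.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose it is, so that $\phi$ has degree two. Let $S\in|-K_Y|$ be general.

If $Z$ is a scroll in planes, possibly a cone, the planes give a mobile pencil of class $F=(n;m_1,\dots,m_j)$ with $\langle-K_Y,F\rangle=2$. The number $\langle F,F\rangle$ is even and non-negative, and it is at most $4/(2h-2)\leq1$ by the Hodge index theorem on $S$. Thus
$$
(g-1)n^2=\sum m_i^2,\qquad (g-1)n-2\sum m_i=1 .
$$
The numbers $6,7,8$ are not squares and $11$ is not a sum of two rational squares. So $g=10$ and $m_1=\pm3n$, which contradicts the second equation.

If $Z$ is the cone over the Veronese surface, then $(g,j)=(9,1)$. The conics give a class $D$ on $Y$ with $-K_Y|_S\sim2D|_S$. As the form $\langle\ ,\ \rangle$ is non-degenerate, $H-2E_1=2D$, which is absurd.

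If $Z$ is a smooth quadric, then $(g,j)=(7,1)$. The surface $\phi(E_1)$ has degree at most $4$, so it lies in a quadric section of $Z$. Hence $-2K_Y-E_1=2H-5E_1$ is effective. But by Theorem \ref{thm:tak}(i), $\Eff(Y)$ is spanned by the two exceptional divisors $E_1$ and $2M+K_Y=5H-12E_1$. This is a contradiction.
\end{proof}

The induction is now complete.
\end{proof}

\begin{proposition}\label{prop:k3}
Suppose $h=3$ or $h=4$. The general member $S$ of $|-K_W|$ is a smooth K3 surface meeting $E$ in a smooth conic, and its image in $Z$ avoids any finite set chosen independently of $p$. If $h=3$, then $S$ is the only member. If $h=4$, then $|-K_W|$ is a pencil whose base scheme is a smooth rational curve $C$. In this case $-K_W\cdot C=-2$ and $\kappa(-K_W)=1$.
\end{proposition}

\begin{proof}
The members of $|-K_W|$ correspond to the hyperplanes containing the tangent space $T$ to $Z$ at $p$, so $\dim|-K_W|=h-3$. Since $Z$ is not covered by lines, the biduality theorem shows that the dual variety $Z^\vee$ is a hypersurface. It also shows that a general tangent hyperplane $\Pi$ is tangent to the smooth locus of $Z$ at a single point, where it cuts an ordinary double point (see \cite{Kl}).

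The crepant morphism $\phi$ is an isomorphism over the smooth locus. Stratify the rest of $Y$ by smooth strata mapping smoothly onto smooth locally closed subvarieties $Z_\alpha$ of $Z$. By biduality $Z^\vee$ is not contained in the dual of any proper subvariety of $Z$. So $\Pi$ is transverse to all the $Z_\alpha$ and avoids any given finite set. Hence $\phi^*\Pi$ is smooth off its node, which proves the assertions on $S$.

Let now $h=4$ and let $Q\subset\p^5$ be the quadric containing $Z$.

\begin{claim}
The quadric $Q\cap T$ has rank $3$.
\end{claim}

\begin{proof}[Proof of the Claim]
If $Q$ had rank at most $4$, it would contain a $\p^3$, which would cut a cubic surface on $Z$. This is impossible, as all surfaces in $Z$ have even degree. If $Q$ has rank $5$, its vertex is not in $T$ because $Z$ is not a cone, and the claim follows. If $Q$ is smooth and the claim fails, the polar line of $T$ lies on $Q$. Then all hyperplanes through $T$ are tangent to $Q$. So $Z^\vee=Q^\vee$, against biduality.
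\end{proof}

In affine coordinates on $T$ centred at $p$, the scheme $Z\cap T$ has equations $f_2=g_2+g_3=0$, where subscripts denote degrees. The conic $f_2=0$ in $\p^2$ is smooth by the Claim. The forms $f_2,g_2,g_3$ have no common zero, because there is no line through $p$.

The base scheme of the anticanonical pencil of $\Bl_pZ$ is defined by these two equations, each divided by the square of an equation of $E$. It is therefore a section of the $\p^1$-bundle $\Bl_pT\to\p^2$ over the conic, hence a smooth rational curve $C$. As $C$ is cut out by two Cartier divisors, $\Bl_pZ$ is smooth along $C$. So $C$ is also the base scheme on $W$.

Finally $S|_S\sim C$ is a $(-2)$-curve. Hence $-K_W\cdot C=-2$, and restriction to $S$ gives $h^0(W,mS)\leq m+1$ for all $m\geq 0$.
\end{proof}

\begin{remark}\label{rem:nef}
Let $h=4$. A linear system on $W$ whose base locus consists of finitely many $K_W$-trivial curves restricts to a system with finite base locus on the general $S$, because none of these curves is $C$. In particular the restricted class is nef.
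\end{remark}

\section{Threefolds on which the degree decides}\label{sec:neg}

This section settles eleven of the seventeen families.

\begin{theorem}\label{thm:neg}
If $8k<d$, then $X_k$ is weak Fano. If $8k\geq d$, then $X_k$ is not a Mori dream space, unless $X$ has index one and $g\in\{2,3,4,5,7,8\}$.
\end{theorem}

In index one we will use the following consequence of the symmetry among the points.

\begin{lemma}\label{lem:sym}
Suppose that $X_k$ is a Mori dream space and that $-K_{X_k}$ is not big. Let $j=k$ or $j=k-1$. Then every pseudo-automorphism $\sigma$ of $X_j$ is induced by an automorphism of $X$ which permutes $p_1,\dots,p_j$.
\end{lemma}

\begin{proof}
The group $\mathcal G$ of Lemma \ref{lem:group} is finite. Summing the orbit of an ample class we get a $\mathcal G$-invariant big class $B$, which is not proportional to $K_{X_k}$. Both $B$ and $K_{X_k}$ are invariant under permutations, so they span the same plane as $H$ and $\sum E_i$. Hence $\mathcal G$ fixes $H$ and $\sum E_i$. Since $\sigma^*H=H$, the map $\sigma$ comes from an automorphism of $X$. It preserves the rigid divisor $E_1+\dots+E_j$, so it permutes the points.
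\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
The first assertion is Proposition \ref{prop:tan}(i) in index one, and it is \cite[Prop. 3.3]{MR} for the quadric. For the second one it suffices to take $k=\lceil d/8\rceil$. We start with both assertions in even index, where the argument is the familiar one for eight points of $\p^3$.

\begin{claim}
The theorem holds if $-K_X=2L$ with $L\in\Pic(X)$.
\end{claim}

\begin{proof}[Proof of the Claim]
Set $e=L^3=d/8$. Then $h^0(L)=e+2$, and the base curve $C$ of a general pencil in $|L|$ is a smooth elliptic curve on which $|L|$ cuts a complete series of degree $e$. The choice of a pencil and of $e$ points on $C$ depends on $3e$ parameters, and $e$ general points of $C$ determine the pencil. So we may take $p_1,\dots,p_e$ to be very general points of such a curve $C$.

For $k\leq e$ the base locus of $|L-E_1-\dots-E_k|$ lies in the strict transform of $C$, on which this class has degree $e-k$. Thus $-K_{X_k}$ is nef, and it is big for $k<e$. For $k=e$ its restriction to the curve has degree zero and is not torsion. So $-K_{X_e}$ is nef but not semiample.
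\end{proof}

\begin{claim}
If $X$ is the quadric, then $X_7$ is not a Mori dream space.
\end{claim}

\begin{proof}[Proof of the Claim]
Take $p_1,\dots,p_5$ as coordinate points of $\p^4$. Then $X$ has equation $\sum_{i<j}a_{ij}x_ix_j=0$ with general coefficients. The standard Cremona transformation maps $X$ to the cubic
$$
V:\quad\sum_{i<j}a_{ij}\prod_{l\neq i,j}y_l=0,
$$
whose only singularities are ordinary double points at the coordinate points. On the blow-up of $\p^4$ at these points the transformation is an isomorphism off the strict transforms of the coordinate planes, and neither $X$ nor $V$ contains such a plane. So $X_5$ is isomorphic in codimension one to the blow-up of $V$ at its nodes. The hyperplane class of $V$ is $M=4H-3(E_1+\dots+E_5)$. The divisors over the nodes have classes $D_i=H-(E_1+\dots+E_5)+E_i$, for $1\leq i\leq 5$.

The projection $\Bl_{p_6}V\to\p^3$ has degree two. It contracts only the finitely many lines through $p_6$, which avoid the nodes. Each node is the only point of its fibre, so it is fixed by the covering involution. This involution therefore lifts to a pseudo-automorphism $\sigma$ of $X_6$, which fixes $D_1,\dots,D_5$ and $M-E_6$ and exchanges $E_6$ with $M-2E_6$. In other words, $\sigma^*$ is the reflection, for the form $\langle\ ,\ \rangle$ with $\langle H,H\rangle=6$, in
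$$
\alpha=M-3E_6=4H-3(E_1+\dots+E_6).
$$

By Lemma \ref{lem:group}, the group $\mathcal G$ of $X_7$ contains the reflections in $\alpha$, in $\beta=E_6-E_7$ and in $\gamma=E_5-E_6$. The non-zero class $\eta=\alpha+2\beta+\gamma$ is orthogonal to $\alpha,\beta,\gamma$. If the three reflections generated a finite group, averaging over it would kill $\alpha,\beta,\gamma$ and fix $\eta$, which is absurd. So $\mathcal G$ is infinite.
\end{proof}

We are left with index one and $(g,k)=(6,2),(10,3),(9,2),(12,3)$. We set $W=X_k$ and assume that $W$ is a Mori dream space.

\begin{claim}
The cases $g=6$ and $g=10$ are impossible.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $Y=X_{k-1}$. By Proposition \ref{prop:tan}(i), $|-K_Y|$ defines a morphism $Y\to\p^3$ of degree two. Its covering involution is a non-trivial pseudo-automorphism. The class $A=-K_Y-E_k$ has finite base locus and $A^3=1$, so it is nef and big. Since $A^2\cdot K_W=0$, the class $-K_W$ is not big. By Lemma \ref{lem:sym}, a non-trivial automorphism of $X$ permutes the very general points $p_1,\dots,p_{k-1}$. This contradicts the finiteness of $\Aut(X)$.
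\end{proof}

\begin{claim}
The case $g=9$ is impossible.
\end{claim}

\begin{proof}[Proof of the Claim]
By Proposition \ref{prop:tan}(iii), $|-K_W|$ defines an elliptic fibration $W\to\p^2$. The class $\delta=E_1-E_2$ has degree zero on the fibres, and translation by $\delta$ is a pseudo-automorphism of $W$. By Lemma \ref{lem:sym} and Theorem \ref{thm:aut} it is the identity. So $\delta$ is trivial on a general fibre $F$.

Let $S\in|-K_W|$ be a general member through $F$. The $E_i$ cut on $S$ disjoint $(-2)$-curves, so neither $\delta|_S$ nor $-\delta|_S$ is effective. As $\langle\delta,\delta\rangle=-4$, Riemann--Roch gives $H^1(S,\delta)=0$. Moreover $H^1(W,\delta)=H^1(X,\mathcal I_{p_2})=0$. Hence the restriction maps
$$
H^0(W,S+\delta)\longrightarrow H^0(S,F+\delta)\longrightarrow H^0(F,\delta)\neq0
$$
are surjective. But $S+\delta=H-E_1-3E_2$ is not effective: by Theorem \ref{thm:tak}(iii) the system $|H-3E_2|$ has a single member, and this does not pass through $p_1$.
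\end{proof}

\begin{claim}
The case $g=12$ is impossible.
\end{claim}

\begin{proof}[Proof of the Claim]
Proposition \ref{prop:k3} applies with $h=4$, and we keep its notation $S,C$. Apply Theorem \ref{thm:tak}(iv) at $p_3$, so that $M=H-3E_3$. The planes of $\p^3$ through the images of $p_1,p_2$ form a pencil of class
$$
F=M-E_1-E_2=(1;1,1,3).
$$
Its base locus on $W$ consists of the flopping curves and of the line joining the two points, and all these curves are $K_W$-trivial. We have
$$
\langle F,F\rangle=0,\qquad\langle F,M\rangle=4,\qquad F\cdot C=\langle F,-K_W\rangle=2 .
$$
By Remark \ref{rem:nef}, $F|_S$ is a multiple of an elliptic pencil. Since $|M|$ maps $S$ birationally to its image, the curves of that pencil have $M$-degree at least $3$. So $F|_S$ is itself an elliptic pencil.

Let $\widetilde W\to\p^1$ be the K3 fibration obtained by blowing up $C$. Together with $F$ it defines a map $\widetilde W\dashrightarrow\p^1\times\p^1$. The generic fibre is a curve of genus one on which the exceptional divisor cuts a divisor of degree two. The involution of the corresponding $g^1_2$ is a birational involution of $\widetilde W$ over $\p^1$ which preserves the exceptional divisor. Since $-K_{\widetilde W}$ is the class of a K3 fibre, it is a pseudo-automorphism, and it descends to a pseudo-automorphism of $W$.

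By Lemma \ref{lem:sym}, some involution of $X$ permutes $p_1,p_2,p_3$. By Theorem \ref{thm:aut}, the involutions of $X$ depend on at most $2$ parameters. The triples preserved by a given involution depend on at most $6$. Since $2+6<\dim X^3$, this is a contradiction.
\end{proof}

These five claims prove the theorem.
\end{proof}

\section{Six exceptional blow-ups}\label{sec:pos}

We turn to the remaining genera. For general complete intersections of genus $3,4,5$ the first assertion below is Ito's \cite{It}.

\begin{theorem}\label{thm:pos}
Let $X$ have index one and let $(g,k)$ be one of the pairs \eqref{eq:six}. Then $W=X_k$ is a Mori dream space and $-K_W$ is not big. If $g=2,3,7$, there is an effective divisor $T$ on $W$ such that $\kappa(T)=0$ and $K_W+T$ is effective.
\end{theorem}

For $g=4,5,8$ we already know from Propositions \ref{prop:tan} and \ref{prop:k3} that $-K_W$ is not big. For $g=2,3,7$ this follows from the existence of $T$. We prove the other assertions in three steps.

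\begin{proof}[Proof for $g\leq5$]
Write $p=p_1$ and $E=E_1$. We use the divisors obtained by truncating the equations of $X$ at $p$, as Ito does for complete intersections.

\begin{claim}
There are effective divisors $D_i\sim a_iH-(a_i+1)E$, for $i=1,2,3$, with empty intersection, where $(a_1,a_2,a_3)$ is $(3,4,5)$, $(1,2,3)$, $(1,1,2)$, $(1,1,1)$ for $g=2,3,4,5$ respectively.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $X$ is a complete intersection. Write each equation as a sum $f_1+\dots+f_e$ of forms in affine coordinates centred at $p$. For $1\leq a<e$, the polynomial $f_1+\dots+f_a$ gives a section of $aH-(a+1)E$, whose restriction to $E$ is $-f_{a+1}$. There are three such sections in all. At a common zero, on $E$ or not, all homogeneous parts of all the equations vanish. This would give a line of $X$ through $p$, and there is none.

Suppose that $X$ is a double cover $y^2=F$, with $\deg F=2e$. Here $e=3$ and the base is $\p^3$, or $e=2$ and the base is a quadric $f_1+f_2=0$. Let $p$ be the point $x=0$, $y=1$, and expand $\sqrt F=\sum\varphi_i$ into forms, with $\varphi_0=1$. For $e\leq a<2e$, the function
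$$
u_a=y-(\varphi_0+\dots+\varphi_a)
$$
gives a section of $aH-(a+1)E$, whose restriction to $E$ is $\varphi_{a+1}$. If $e=2$ we add the section $f_1$ of $H-2E$.

The point $x=0$, $y=-1$ is not a zero of $u_e$. So a common zero of the three sections determines a line $\ell$ through the origin, which lies on the quadric if $e=2$. The forms $\varphi_{e+1},\dots,\varphi_{2e-1}$ vanish on $\ell$, and comparing terms of degree at most $2e$ we find
$$
F=(\varphi_0+\dots+\varphi_e)^2+2\varphi_{2e}\quad\text{on }\ell .
$$
Now $\varphi_{2e}$ vanishes on $\ell$ too. This follows from $u_{2e-1}=0$ if the common zero is on $E$, and from $u_e=0$ otherwise. So $F$ is a square on $\ell$, and $\ell$ lifts to a rational curve of degree $1$ through $p$, which is again impossible.
\end{proof}

Proposition \ref{prop:ito}, with $D_1'=E$ and $D_2'\in|H|$ general, shows that $W$ is a Mori dream space.

Let $g=2,3$ and put $T=D_1$. Then $K_W+T$ is $2H-2E$ or $0$, so it is effective. Call $m/n$ the \emph{slope} of $nH-mE$. The slopes of the $D_i$ satisfy $s_1>s_2>s_3$ and $s_1s_2s_3=d$. No curve lies on all the $D_i$, so $D_3$ is nef.

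Let $G\neq E$ be a prime divisor of slope $s$. It does not lie in $D_1\cap D_2$, because $G\cdot D_3\cdot H>0$. If $G\not\subset D_2$, then $G\cdot D_2\cdot D_3\geq0$, that is, $s\leq s_1$. If $G\not\subset D_1$, then $G\cdot D_1\cdot D_3\geq0$, that is, $s\leq s_2<s_1$. Hence every effective divisor of slope $s_1$ is supported on $D_1$, and $\kappa(T)=0$.
\end{proof}

In the two remaining cases $S\in|-K_W|$ is the K3 surface of Proposition \ref{prop:k3}, and $M,\Gamma$ are given by Theorem \ref{thm:tak} applied at $p_1$. We regard $p_2$ as a very general point of $V_3$ or $V_5$. The finitely many lines through $p_2$ avoid $\Gamma$ and the images of the flopped curves, and their strict transforms are $K_W$-trivial.

Let $D=(n;m_1,m_2)$ be a movable class. It has non-negative degree on any family of irreducible curves sweeping out a surface in a small modification of $W$. In particular $m_1,m_2\geq0$. Moreover $D|_S$ meets every nef class of $S$ non-negatively. Every inequality obtained in these ways also holds with $m_1$ and $m_2$ exchanged.

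\begin{proof}[Proof for $g=8$]
A general fibre $f$ of the exceptional divisor over $\Gamma$ satisfies $M\cdot f=E_2\cdot f=0$ and $-K_W\cdot f=1$. So $H\cdot f=5$ and $E_1\cdot f=2$, whence $5n\geq2m_1$.

Let $f_1+f_2+f_3=0$ be the equation of $V_3$ in affine coordinates $x_i$ centred at $p_2$. The quadrics $x_if_1$ and $f_1+f_2$ give sections of $M'=2M-3E_2=(4;10,3)$. They show that the base locus of $|M'|$ on $W$ lies in the union of the flopping curves and of the lines through $p_2$. So $M'|_S$ is nef by Remark \ref{rem:nef}. Since $M'\cdot C=4$ and $C^2=-2$, the class
$$
M'|_S+2C=(6;14,7)|_S
$$
is nef as well. Intersecting it with $D$ we get $6n\geq2m_1+m_2$.

The cone defined by
$$
m_i\geq0,\qquad 5n\geq2m_i,\qquad 6n\geq2m_1+m_2,\qquad 6n\geq m_1+2m_2
$$
is spanned by $H$, $M=(2;5,0)$, $M-2E_2=(2;5,2)$, $-K_W=(1;2,2)$ and the classes symmetric to these. All of them are effective, $M-2E_2$ being the class of the tangent hyperplane section of $V_3$ at $p_2$. Fix effective representatives. The general $S$ is contained in none of them, so Proposition \ref{prop:crit} applies.
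\end{proof}

\begin{proof}[Proof for $g=7$]
Here $S$ does not move, and the main point is to find effective divisors which do not contain it.

By Proposition \ref{prop:k3}, $S$ avoids the flopping curves of $X_1$. It is thus the minimal resolution of a quartic surface with one node, at $p_2$, and with no line through the node. Projection from the node is a finite double cover $S\to\p^2$, given by $P_2=(1;2,1)$. By symmetry $P_1=(1;1,2)$ gives another one. The covering involutions act on $\Pic(S)$ by
$$
\iota_i(x)=(x\cdot P_i)P_i-x .
$$
The $E_i$ cut smooth rational curves on $S$. Hence the following classes restrict to classes of smooth rational curves:
\begin{align*}
A'&=\iota_1(E_1)=(2;3,4), & A&=\iota_2(E_2)=(2;4,3),\\
B&=\iota_2(E_1)=(4;9,4), & B'&=\iota_2\iota_1(A)=(12;28,9).
\end{align*}
One has $\langle A',A\rangle=\langle A,B\rangle=\langle B,B'\rangle=0$.

If $R,R'$ are disjoint $(-2)$-curves on $S$, then $H+\frac12(H\cdot R)R+\frac12(H\cdot R')R'$ is nef. For our three pairs this gives positive multiples of $(7;12,12)$, $(11;24,12)$ and $(31;72,24)$. Therefore
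\begin{equation}\label{eq:S}
7n\geq2m_1+2m_2,\qquad 11n\geq4m_1+2m_2,\qquad 31n\geq12m_1+4m_2 .
\end{equation}
The first of these nef classes has intersection $-12$ with $S|_S$. So $H^0(S,mS|_S)=0$ for $m>0$ and $\kappa(S)=0$. We may thus take $T=S$.

The flop of $\Bl_{p_2}V_5$ in the lines through $p_2$ is a $\p^1$-bundle $\mathbf P\to\p^2$, given by the net of class $N=M-2E_2=(3;7,2)$ (see \cite[\S3]{JP}). Its general fibre $\gamma$ is the transform of a conic through $p_2$. The threefold $W^+=\Bl_\Gamma\mathbf P$ is a small modification of $W$.

A general fibre $f$ of the exceptional divisor over $\Gamma$ satisfies $M\cdot f=E_2\cdot f=0$ and $-K_{W^+}\cdot f=1$. For $\gamma$ we have $M\cdot\gamma=2$, $E_2\cdot\gamma=1$ and $-K_{W^+}\cdot\gamma=2$. Hence
$$
D\cdot f=7n-3m_1,\qquad D\cdot\gamma=24n-10m_1-m_2 .
$$
Since $\Gamma$ has genus $7$, it is not a fibre of $\mathbf P$. So the fibres meeting $\Gamma$ sweep out a surface, and their strict transforms have class $\gamma-tf$ with $t\geq1$. It follows that $D\cdot f\geq0$ and $D\cdot(\gamma-f)\geq0$, that is,
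\begin{equation}\label{eq:P}
7n\geq3m_1,\qquad 17n\geq7m_1+m_2 .
\end{equation}

The inequalities $m_i\geq0$, \eqref{eq:S}, \eqref{eq:P} and those symmetric to them define a cone over a polygon with eleven vertices. In cyclic order its rays are spanned by
$$
H,\quad M=(3;7,0),\quad N=(3;7,2),\quad B+B'=(16;37,13),\quad B,\quad A,
$$
followed by the classes symmetric to the last five, in reverse order. By Proposition \ref{prop:crit} and by symmetry, it is enough to prove:

\begin{claim}
Each of these six classes has an effective representative not containing $S$.
\end{claim}

\begin{proof}[Proof of the Claim]
The systems $|H|$, $|M|$ and $|N|$ have no fixed component. Let $L$ be one of $A$, $B$, $B+B'$. Then $L|_S$ is effective, and we want to lift a non-zero section from $S$.

The class $N|_S=\iota_2(P_1)$ is ample, while $N$ has degree $-1$ on the lines through $p_2$. So these lines are not contained in $S$, and being $K_W$-trivial they are disjoint from it. Thus $W\dashrightarrow W^+$ is an isomorphism near $S$. It therefore suffices to show that $H^1(L-S)$ vanishes on $W$ or on $W^+$.

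We have $A-S=-K_{X_1}-E_2$. Its first cohomology on $W$ vanishes because $H^1(X_1,-K_{X_1})=0$ and $|-K_{X_1}|$ is base point free. Next $B-S=N$, and
$$
H^1(W^+,N)=H^1(\p^2,\cO(1))=0 .
$$
Finally
$$
B+B'-S=(15;35,11)=5M-11E_2
$$
is the pull-back of a line bundle on $\mathbf P$ of degree $-1$ on the fibres. So all its cohomology groups on $W^+$ vanish.
\end{proof}

This ends the proof of Theorem \ref{thm:pos}.
\end{proof}

\section{One more point}\label{sec:last}

It remains to show that the six threefolds of Theorem \ref{thm:pos} cannot be blown up again. We need two consequences of Lemma \ref{lem:mum}. For the analogous failure of finite generation on a very general quartic surface blown up at a point, see \cite[Prop. 6.3]{AL}.

In both lemmas $W$ is a small $\mathbb Q$-factorial modification of some $X_k$, and $\widetilde W$ is its blow-up at a very general point $p$, with exceptional divisor $E$. We fix beforehand a divisor $\Delta\subset W$ whose components generate the class group.

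\begin{lemma}\label{lem:fib}
Suppose that there is a morphism $W\to B$ whose general fibre is an elliptic curve or is birational to a K3 surface. Then $\widetilde W$ is not a Mori dream space.
\end{lemma}

\begin{proof}
Suppose it is. The curves contracted by $\widetilde W\to B$ span a face of the polyhedral cone of curves, and $E$ is positive on some of them. So this face has an extremal ray spanned by an irreducible curve $\Gamma$ with $E\cdot\Gamma>0$. The image of $\Gamma$ in $W$ passes through $p$ and lies in the fibre $F$ through $p$.

Choose a base point free class $A-mE$, with $A$ supported on $\Delta$, which vanishes on this ray and on no other. It is positive on the lines of $E$, so $m>0$, and it is trivial on $\Gamma$. Thus $mE-A$ cuts a principal divisor on the normalization of $\Gamma$. Since $p$ is very general in $F$, this contradicts Lemma \ref{lem:mum} on a resolution of $F$.
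\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $W$ is smooth and has an effective divisor $T$ such that $\kappa(T)=0$ and $K_W+T$ is effective. Then $\widetilde W$ is not a Mori dream space.
\end{lemma}

\begin{proof}
Suppose it is. Since $\kappa(T)=0$ and $p\notin T$, no class $T-\epsilon E$ with $\epsilon>0$ lies in $\Eff(\widetilde W)$. So the smallest face containing $T$ does not contain $E$, and there is a facet $\Phi$ containing $T$ but not $E$. Let $G$ be the sum of $T$ and of effective divisors spanning $\Phi$.

The minimal model programme for $G$ gives a birational contraction $\widetilde W\dashrightarrow W'$ such that the image of $G$ is semiample. This image is not big, so it defines a fibration with positive dimensional fibres. Take a general complete intersection curve $\Gamma$ in a general fibre. It misses the image of $G$ and any given subset of codimension two. So we may regard $\Gamma$ as a complete curve in $\widetilde W\setminus G$, not contained in $E$.

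The hyperplane $\Gamma^\perp$ is spanned by the components of $G$, and $\Phi$ is its intersection with $\Eff(\widetilde W)$. Hence $E\cdot\Gamma\neq0$. This hyperplane contains no big class, so it is not the pull-back of $N^1(W)$. Some component of $G$ is therefore linearly equivalent to $A-mE$, with $A$ supported on $\Delta$ and $m\neq0$. This class is trivial on $\Gamma$. We get a contradiction with Lemma \ref{lem:mum} on $U=W\setminus T$, which carries a non-zero regular $3$-form.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth Fano threefold of Picard number one and degree $d$. The blow-up $X_k$ of $X$ at $k$ very general points is a Mori dream space if and only if one of the following holds:
\begin{itemize}
\item[(i)] $8k<d$;
\item[(ii)] $k=1$ and $X$ has index one and genus $g\leq5$;
\item[(iii)] $k=2$ and $X$ has index one and genus $7$ or $8$.
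\end{itemize}
It is of Fano type only in case \textup{(i)}, and then it is weak Fano.
\end{theorem}

\begin{proof}
A variety of Fano type has big anticanonical class. So, by Theorems \ref{thm:neg} and \ref{thm:pos}, we only have to show that $X_{k+1}$ is not a Mori dream space when $(g,k)$ is one of the pairs \eqref{eq:six}.

For $g=2,3,7$ we apply Lemma \ref{lem:rigid} to the divisor $T$ of Theorem \ref{thm:pos}. For $g=5$ we apply Lemma \ref{lem:fib} to the elliptic fibration of Proposition \ref{prop:tan}(iii).

Let $g=4$ or $g=8$. By Proposition \ref{prop:k3}, the class $-K_{X_k}$ is movable of Iitaka dimension one. As $X_k$ is a Mori dream space, this class is semiample on a small $\mathbb Q$-factorial modification $W$. There it defines a morphism to a curve whose general fibre is birational to the K3 surface $S$. By Lemma \ref{lem:fib}, $\widetilde W$ is not a Mori dream space. Since $\widetilde W$ is a small modification of $X_{k+1}$, neither is $X_{k+1}$.
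\end{proof}

\begin{remark}
The largest $k$ for which $X_k$ is a Mori dream space is thus constant in each family. It is $7$ for $\p^3$, it is $6$ for the quadric, and it is $e-1$ for $V_e$. In index one it is not a monotone function of the degree:
$$
\begin{array}{c|cccccccccc}
g&2&3&4&5&6&7&8&9&10&12\\ \hline
k&1&1&1&1&1&2&2&1&2&2
\end{array}
$$
\end{remark}

\end{document}
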